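\documentclass{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$M$-ideals in real JB$^*$-triples]{$M$-ideals in real JB$^*$-triples via the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blecher, Neal, Peralta and Su that the $M$-summands of a real JBW$^*$-triple are its weak$^*$-closed triple ideals, and that the $M$-ideals of a real JB$^*$-triple are its norm-closed triple ideals. The difficult implication, that $M$-summands are ideals, follows from the parallelogram law and the Cauchy--Schwarz inequality for a positive form, together with two applications of the Jordan identity. This argument needs no predual, no tripotents and no description of the faces of a unit ball.
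\end{abstract}

\maketitle

\section{Introduction}

The theory of $M$-ideals, founded by E.M. Alfsen and E.G. Effros \cite{AE}, recognizes ideals by means of the norm alone. We first recall its vocabulary. A linear projection $P$ on a Banach space $V$ is an \emph{$M$-projection} if
$$\|x\|=\max\{\|Px\|,\|x-Px\|\}\qquad (x\in V),$$
and an \emph{$L$-projection} if the same holds with the sum in place of the maximum. The ranges of such projections are the \emph{$M$-summands} and the \emph{$L$-summands} of $V$. An \emph{$M$-ideal} is a closed subspace $M$ whose annihilator $M^\circ$ is an $L$-summand of $V^*$. The standard reference is \cite{HWW}.\smallskip

Over the complex field, $M$-ideals were identified with closed ideals by R.R. Smith and J.D. Ward for C$^*$-algebras \cite{SW}, by R. Pay\'a, J. P\'erez and A. Rodr\'iguez-Palacios for JB$^*$-algebras \cite{PPR}, and by T.J. Barton and R.M. Timoney for JB$^*$-triples \cite[Theorem 3.2]{BT} (see also G. Horn \cite[Theorem 4.2]{Horn}). The proof for triples uses the isometries $e^{itL(a,a)}$, which need not leave a real subtriple invariant.\smallskip

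The real case was settled by D.P. Blecher, M. Neal, A.M. Peralta and S. Su \cite{BNPS}. Their proof splits a complete tripotent along an $M$-decomposition, by means of the Edwards--R\"uttimann description of the faces of the predual ball and the theory of $L$-orthogonal normal functionals. It then analyses the joint Peirce decomposition of the two pieces, using inner derivations and the commutativity of $L$-projections. In \cite{BNPS2} the same authors gave a much shorter argument for approximately unital real operator algebras and Jordan operator algebras, based on states and the Cauchy--Schwarz inequality. They point out there that it does not extend to real TROs or real JB$^*$-triples.\smallskip

In this note we give a short proof for all real JB$^*$-triples. Although the isometries $e^{itL(a,a)}$ are lost on passing to a real subtriple, the positivity of the numerical range of $L(a,a)$ is not. It yields the following fact (Proposition~\ref{p:segment}): if a norm-one functional $\varphi$ equals $1$ on a segment $[x-y,x+y]$ in the unit ball, then
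$$\varphi\{y,y,a\}=\varphi\{y,a,y\}=0\quad\hbox{for every } a.$$
An $M$-summand $M$ supplies such a segment for every $y$ in its unit ball, and enough functionals to conclude that $\{y,y,a\}$ and $\{y,a,y\}$ lie in $M$. The Jordan identity then shows that $M$ is an ideal. The full statements of \cite{BNPS} follow in Theorems~\ref{t:summands} and~\ref{t:ideals}.\smallskip

The ingredients have a history. The positive forms we use are those of T. Barton and Y. Friedman \cite[Proposition 1.2]{BF}, who also showed that they do not depend on the point at which the functional attains its norm. Proposition~\ref{p:segment} is a weak form of that independence, for which we give a direct proof without support tripotents. Peralta \cite{Pe} combined these forms with the Cauchy--Schwarz inequality and the Jordan identity to give an axiomatic proof of a lemma of Friedman and Russo. Lemma~\ref{l:criterion} is a real variant of the ideal criteria of L.J. Bunce and C.-H. Chu \cite[Proposition 1.3]{BC}. The easy implication, from ideals to $M$-summands, is essentially Horn's \cite{Horn}. All of these are proved below in the form we need. Our contribution is the observation that they suffice for the theorem.

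\section{Preliminaries}

A \emph{JB$^*$-triple} \cite{Kaup} is a complex Banach space $\mathcal E$ with a continuous product $\{a,b,c\}$, symmetric and bilinear in $(a,c)$ and conjugate linear in $b$, subject to three axioms. With $L(a,b)x=\{a,b,x\}$, they are the \emph{Jordan identity}
\begin{equation}\label{e:jordan}
\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\},
\end{equation}
the requirement that each $L(a,a)$ be hermitian with non-negative spectrum, and the equality $\|\{a,a,a\}\|=\|a\|^3$.\smallskip

A \emph{real JB$^*$-triple} is a norm-closed real subtriple $E$ of some JB$^*$-triple $\mathcal E$ \cite{IKR}. It is a \emph{real JBW$^*$-triple} if it is also a dual Banach space. Subspaces of $E$ and functionals on $E$ are understood to be real, and $\mathcal B_E$ is the closed unit ball. A \emph{triple ideal} of $E$ is a norm-closed subspace $M$ with $\{E,E,M\}\subseteq M$ and $\{E,M,E\}\subseteq M$. Odd powers are defined by $x^{[1]}=x$ and $x^{[2k+1]}=\{x,x,x^{[2k-1]}\}$.

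\subsection{Numerical ranges and odd powers}\label{ss:basic}

The proof that $M$-summands are ideals uses only two standard facts about triples.\smallskip

First, the numerical range of a hermitian operator lies in the convex hull of its spectrum \cite[\S 5]{BD}, and $\|L(a,a)\|=\|a\|^2$ \cite[\S 5]{Kaup}. Hence, for $a,u\in\mathcal E$ and a complex linear functional $\psi$ on $\mathcal E$,
\begin{equation}\label{e:range}
\|\psi\|=\|u\|=\psi(u)=1\quad\Longrightarrow\quad 0\le\psi\{a,a,u\}\le\|a\|^2 .
\end{equation}

Second, the closed real span of the odd powers of an element $x$ is isometrically triple isomorphic to $C_0(\Omega,\mathbb R)$, where $\Omega\subseteq(0,\|x\|]$, the set $\Omega\cup\{0\}$ is compact, and $x$ corresponds to the function $t\mapsto t$ \cite[\S 1]{Kaup}. The functions $3t-t^3$ and $t^{1/3}$ show, respectively, that
\begin{gather}
\|3x-x^{[3]}\|\le 2\quad\hbox{whenever } \|x\|\le1,\label{e:cubic}\\
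x=c^{[3]}\quad\hbox{for some $c$ in the closed real span of the odd powers of $x$.}\label{e:root}
\end{gather}

\subsection{Duality and orthogonality}\label{ss:dual}

The following facts are needed only in Section~\ref{s:main}, for the passage to the bidual and for the easy implication.

\begin{enumerate}[$(a)$]
\item A projection is an $L$-projection if and only if its adjoint is an $M$-projection, and every $M$-projection on a dual space is the adjoint of an $L$-projection (\cite{CER}, \cite[\S I.1]{HWW}). Thus $M$-summands of dual spaces are weak$^*$-closed, and a closed subspace $M$ of $V$ is an $M$-ideal if and only if its weak$^*$-closure $M^{\circ\circ}$ is an $M$-summand of $V^{**}$.

\item The bidual of a real JB$^*$-triple $E$ is a real JBW$^*$-triple which contains $E$ as a subtriple and has a separately weak$^*$-continuous product (\cite[Lemma 4.2]{IKR}, \cite{MP}).

\item A \emph{tripotent} $e=e^{[3]}$ in $E$ induces the Peirce decomposition $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$, where $E_k(e)=\ker(L(e,e)-\frac k2 Id)$. By \eqref{e:jordan}, $\{E_k(e),E_k(e),E_0(e)\}\subseteq E_0(e)$. Every extreme point $e$ of $\mathcal B_E$ is a tripotent with $E_0(e)=\{0\}$ \cite[Lemma 3.3]{IKR}.

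\item For $a,b\in E$, the conditions $\{a,a,b\}=0$ and $L(a,b)=0$ are equivalent \cite[Lemma 1]{BFGMP}. When they hold, $a$ and $b$ are called \emph{orthogonal}, and $\|a+b\|=\max\{\|a\|,\|b\|\}$ (cf.\ \cite[Lemma 1.3$(a)$]{FR}).
\end{enumerate}

\section{Positive forms and $M$-summands of real JB$^*$-triples}\label{s:forms}

Throughout this section $E$ is a real JB$^*$-triple, contained as a closed real subtriple in a JB$^*$-triple $\mathcal E$. We begin with the Barton--Friedman forms (cf.\ \cite{BF,Pe}).

\begin{lemma}\label{l:form}
Let $\varphi\in E^*$ and $u\in E$ satisfy $\|\varphi\|=\|u\|=\varphi(u)=1$. Then
$$[a,b]_u:=\varphi\{a,b,u\}\qquad(a,b\in E)$$
is a symmetric bilinear form with $0\le[a,a]_u\le\|a\|^2$ and $[u,u]_u=1$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\varphi=\operatorname{Re}\psi|_E$ for a norm-one complex linear functional $\psi$ on $\mathcal E$, and necessarily $\psi(u)=1$. By \eqref{e:range}, the sesquilinear form $\psi\{a,b,u\}$ on $\mathcal E$ is non-negative on the diagonal, hence hermitian. Its real part is therefore symmetric, and \eqref{e:range} gives the bounds. Finally, \eqref{e:cubic} gives $3-[u,u]_u=\varphi(3u-u^{[3]})\le2$, so $[u,u]_u=1$.
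\end{proof}

All the geometry we need is in the next statement.

\begin{proposition}\label{p:segment}
Let $\varphi\in E^*$ and $x,y\in E$ satisfy $\|\varphi\|=\varphi(x)=1$ and $\|x\pm y\|\le1$. Then $\varphi\{y,y,a\}=\varphi\{y,a,y\}=0$ for all $a\in E$.
\end{proposition}

\begin{proof}
Since $1\pm\varphi(y)=\varphi(x\pm y)\le1$, we have $\varphi(y)=0$. So $\varphi$ equals $1$ at the three points $x$, $x+y$, $x-y$ of $\mathcal B_E$, and Lemma~\ref{l:form} applies to each of them. The parallelogram law for $[\cdot,\cdot]_x$ gives
$$2+2[y,y]_x=[x+y,x+y]_x+[x-y,x-y]_x\le2 .$$
Hence
$$[y,y]_{x+y}+[y,y]_{x-y}=2[y,y]_x\le0 .$$
Both terms on the left are non-negative, so both are zero. By the Cauchy--Schwarz inequality, $[a,y]_{x\pm y}=[y,a]_{x\pm y}=0$ for all $a\in E$. Subtracting, we obtain
\begin{align*}
2\varphi\{y,y,a\}&=[a,y]_{x+y}-[a,y]_{x-y}=0,\\
2\varphi\{y,a,y\}&=[y,a]_{x+y}-[y,a]_{x-y}=0.\qedhere
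\end{align*}
\end{proof}

These two kinds of products are enough to detect ideals (cf.\ \cite[Proposition 1.3]{BC}).

\begin{lemma}\label{l:criterion}
Let $M$ be a closed subspace of $E$ which contains $\{m,m,a\}$ and $\{m,a,m\}$ for all $m\in M$ and $a\in E$. Then $M$ is a triple ideal.
\end{lemma}

\begin{proof}
Let $m\in M$ and $a,b\in E$. The odd powers of $m$ lie in $M$, so by \eqref{e:root} we can write $m=\{c,c,c\}$ with $c\in M$. By \eqref{e:jordan} and the hypothesis,
$$\{a,b,m\}=2\{c,c,\{a,b,c\}\}-\{c,\{b,a,c\},c\}\in M .$$
Thus $\{E,E,M\}\subseteq M$. Expanding $\{c,c,\{a,c,b\}\}$ by \eqref{e:jordan}, we get
$$\{a,m,b\}=\{b,c,\{c,c,a\}\}+\{a,c,\{c,c,b\}\}-\{c,c,\{a,c,b\}\}.$$
The first two terms lie in $\{E,E,M\}\subseteq M$, and the third lies in $M$ by hypothesis.
\end{proof}

\begin{theorem}\label{t:core}
Every $M$-summand of a real JB$^*$-triple is a triple ideal.
\end{theorem}

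\begin{proof}
Let $P$ be an $M$-projection on $E$ with range $M$. Take $m\in\mathcal B_M$ and $a\in E$, and let $z$ be either $\{m,m,a\}$ or $\{m,a,m\}$. By Lemma~\ref{l:criterion} and homogeneity, it suffices to show that $z\in M$.

Suppose not, and put $x=(z-Pz)/\|z-Pz\|$. Choose a norm-one $\phi\in E^*$ with $\phi(x)=1$, and set $\varphi=\phi\circ(Id-P)$. Then $\|\varphi\|=\varphi(x)=1$, and $\|x\pm m\|=\max\{\|x\|,\|m\|\}=1$. Proposition~\ref{p:segment} gives $\varphi(z)=0$. But $\varphi(z)=\|z-Pz\|\neq0$, a contradiction.
\end{proof}

\section{Main results: $M$-summands and $M$-ideals as triple ideals}\label{s:main}

We can now deduce the two main theorems of \cite{BNPS}.

\begin{theorem}\label{t:summands}
A subspace $M$ of a real JBW$^*$-triple $W$ is an $M$-summand if and only if it is a weak$^*$-closed triple ideal.
\end{theorem}

\begin{proof}
An $M$-summand is a triple ideal by Theorem~\ref{t:core}, and it is weak$^*$-closed by \S\ref{ss:dual}$(a)$.\smallskip

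Conversely, let $M$ be a weak$^*$-closed triple ideal. By the Krein--Milman theorem, $\mathcal B_M$ has an extreme point $e$. By \S\ref{ss:dual}$(c)$, applied to the real JB$^*$-triple $M$, the element $e$ is a tripotent and $M\cap W_0(e)=\{0\}$. If $a\in W_k(e)$ with $k\in\{1,2\}$, then $a=\frac2k\{a,e,e\}\in M$. Hence
$$M=W_2(e)\oplus W_1(e)\qquad\hbox{and}\qquad W=M\oplus W_0(e).$$
For such $a$ and any $b\in W_0(e)$ we have $\{a,a,b\}\in M\cap W_0(e)=\{0\}$, so $L(a,b)=0$ by \S\ref{ss:dual}$(d)$. By additivity, every $m\in M$ is orthogonal to $b$, and so $\|m+b\|=\max\{\|m\|,\|b\|\}$. Thus the projection onto $M$ along $W_0(e)$ is an $M$-projection.
\end{proof}

\begin{theorem}\label{t:ideals}
A closed subspace $M$ of a real JB$^*$-triple $E$ is an $M$-ideal if and only if it is a triple ideal.
\end{theorem}

\begin{proof}
By \S\ref{ss:dual}$(a)$, $(b)$ and Theorem~\ref{t:summands}, $M$ is an $M$-ideal of $E$ if and only if $M^{\circ\circ}$ is a triple ideal of $E^{**}$. If $M^{\circ\circ}$ is a triple ideal of $E^{**}$, then $M=E\cap M^{\circ\circ}$ is a triple ideal of $E$. If $M$ is a triple ideal of $E$, then $M^{\circ\circ}$ is a triple ideal of $E^{**}$, by weak$^*$-density and the separate weak$^*$-continuity of the product.
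\end{proof}

Real C$^*$-algebras, real JB$^*$-algebras and real TROs are real JB$^*$-triples, so Theorem~\ref{t:ideals} covers them with no separate argument. We close by noting that the method needs less than the $M$-ideal property.

\begin{remark}
Let $M$ be a closed subspace of a real JB$^*$-triple $E$. Suppose that for all $x\in\mathcal B_E$, $m\in\mathcal B_M$ and $\varepsilon>0$ there is $y\in M$ with $\|x-y\pm m\|\le1+\varepsilon$. This is a two-ball case of the restricted $3$-ball property which characterizes $M$-ideals \cite[Theorem I.2.2]{HWW}. It already forces $M$ to be a triple ideal, and hence an $M$-ideal.

Indeed, let $m\in\mathcal B_M$ and let $\varphi\in M^\circ$ have norm one. Choose $x_k\in\mathcal B_E$ with $\varphi(x_k)\to1$, and $y_k\in M$ with $\|x_k-y_k\pm m\|\le1+1/k$. A weak$^*$-cluster point $x\in E^{**}$ of the bounded sequence $(x_k-y_k)$ satisfies $\varphi(x)=1$ and $\|x\pm m\|\le1$. Proposition~\ref{p:segment}, applied in $E^{**}$, shows that $\varphi$ vanishes at $\{m,m,a\}$ and $\{m,a,m\}$ for every $a\in E$. By the Hahn--Banach theorem these elements lie in $M$, and Lemma~\ref{l:criterion} applies.
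\end{remark}

\end{document}
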